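\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\til}{\widetilde}
\newcommand{\dd}{\partial}
\newcommand{\Sp}{\mathrm{sp}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Ahat}{\widehat{A}_\infty}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{thm}[remark]{Theorem}
\newtheorem{corollary}[remark]{Corollary}
\theoremstyle{definition}
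\newtheorem{definition}[remark]{Definition}

\title[The Pachner complex of a surface]{The Pachner complex of a surface and the ideal model of combinatorial 2d HTQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Pachner complex whose existence was conjectured by Beck, Losev and Mnev. Its vertices are all triangulations of a surface with a given boundary and any number of bulk vertices. Its edges are the Pachner moves of both kinds, and its cells are products of secondary polytopes. We prove that it has the homotopy type of Zwiebach's moduli space, compatibly with gluing, in every genus and for every triangulation of the boundary. For closed surfaces the same holds in the orbifold sense.

As a consequence, every $\Ahat$ algebra defines a combinatorial 2d higher topological quantum field theory on arbitrary cobordisms, with a $\mr{BV}_\infty$ chain defined over $\ZZ$.
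\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A state sum on a triangulated surface is topological if it is invariant under the two Pachner moves, the flip and the stellar subdivision \cite{Pachner}. In a higher topological quantum field theory (HTQFT) the invariance holds only up to coherent homotopies. The partition function is then a cochain $Z$ on a ``space of triangulations'' $\Xi$, satisfying $(\delta+Q)Z=0$. The content of the theory depends on the homotopy type of $\Xi$.

Beck, Losev and Mnev \cite{BLM} construct two such theories. Their Model 1 is defined on any surface but allows only flips. Their Model 2 allows both moves but is defined only on a convex polygon with a prescribed finite set of possible vertices; there $\Xi$ is a secondary polytope \cite{GKZ,KKS}. Their ``ideal'' Model 3 rests on the following conjecture \cite[Section 6.5]{BLM}.

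\textbf{The conjecture.} Let $\Sigma$ have genus $h$ and $n$ boundary circles, divided into $k_1,\ldots,k_n$ intervals. For a suitable notion of admissibility, there should be a CW complex $\Xi$ with these properties.
\begin{itemize}
\item Its vertices are the admissible triangulations, and its edges are Pachner moves.
\item Its cells are admissible decompositions into polygons, each carrying a configuration chamber of floating points. They are attached according to the combinatorics of secondary polytopes.
\item It is homotopy equivalent to Zwiebach's moduli space $\til{\mc M}_{h,n}$. In genus zero the resulting isomorphism with the homology of the framed little disk operad $E_2^{\mr{fr}}$ respects gluing.
\item For a cylinder with $k_1=k_2=k$, the cycle $\cc^k_\Delta$ of \cite[Section 5.2]{BLM} generates $H_1(\Xi,\ZZ)$.
\end{itemize}

We prove this conjecture. Our admissibility condition is local and explicit: the chamber in each polygon must be \emph{tame} (Definition \ref{def: tame}). Every triangulation and every Pachner move is admissible, and no lower bound on the $k_i$ is needed.

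\subsection{Main results}
\begin{enumerate}[(i)]
\item The complex $\Xi(\Sigma)$ of tame polygonal decompositions has all the conjectured properties for $n\geq 1$ -- Theorem \ref{thm: main}. For closed surfaces it is an orbi-cell complex with the homotopy type of the moduli stack -- Theorem \ref{thm: closed}.
\item Model 3 exists unconditionally, for any $\Ahat$ algebra -- Corollary \ref{cor: model 3}.
\item For every $k\geq1$, the cycle $\cc^k_\Delta$ extends to a $\mr{BV}_\infty$ chain on $\Xi$ with integer coefficients. In the flip theory, \cite{BLM} obtains such a chain for $k=2$ modulo $2$. We also confirm the conjecture of \cite[Section 5.2]{BLM} that $\cc^k_\Delta$ is nontrivial in the flip complex -- Corollary \ref{cor: BV}.
\end{enumerate}
We do not know whether the same homotopy type results if all chambers are admitted, see Section \ref{ss: questions}.

\subsection{Earlier work and the idea of the proof}
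For a fixed vertex set and flips alone, the homotopy type is known from the work of Harer, Penner and Hatcher \cite{Harer,Penner,Hatcher}. This underlies the construction of field theories from cyclic $A_\infty$ algebras, see \cite{Costello}. That homotopy type changes whenever a vertex is added. Relations among Pachner moves coming from secondary polytopes also appear in \cite{FNM}. We are not aware of an earlier construction of the conjectured complex.

The problem reduces to showing that the complex of a disk is contractible. We first show that it does not change when a triangle is glued to the boundary, by sliding edges in the manner of Hatcher's flow. Next, we suppose that it has a lowest nonzero reduced homology class and move that class around a marked cell. The resulting cycle is detected by a winding number, and yet it must vanish. The winding number is well defined because the category of tame configurations is acyclic.

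This argument is a homological substitute for scanning and delooping, cf. \cite{McDuff,Kupers}. Our doubling operations are lexicographic extensions of oriented matroids \cite{OM}, and our clusters are relatives of the modules of \cite{BFGK}.

\subsection{Conventions}
Homology has integer coefficients. A category is identified with its classifying space, so that natural transformations are homotopies. For a functor $F\colon I\to J$ one has \cite{Quillen,Thomason}
\begin{equation}\label{comma}
I\simeq\hocolim_{j\in J}\,F/j\simeq\hocolim_{j\in J^{\mr{op}}}\,j/F.
\end{equation}
In particular, $F$ is a homotopy equivalence if all $F/j$, or all $j/F$, are contractible. This includes (op)fibrations with contractible fibers. We write $\Delta_{\mr{inj}}$ for the contractible category of nonempty finite linear orders and monotone injections. Standard facts about homeomorphisms of surfaces, such as the Alexander trick, can be found in \cite{FM}.

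\section{Local data: tame configurations}
\subsection{Order types and doubling}
An \emph{order type} is a nonempty finite set $S$ with signs $[xyz]=\pm$, which are the orientations of triples in some \emph{realization} of $S$ in $\RR^2$ with no three points collinear. An \emph{embedding} is a sign-preserving injection. A point of $S$ is either a \emph{hull vertex} or a \emph{floating point}, and $S$ is \emph{convex} if it has no floating points.

Let $v$ be a hull vertex. If $|S|\geq2$, let $w$ be its counterclockwise successor on the hull. A \emph{doubling} of $S$ at $v$ adds a point $v'$ with $[v'xy]=[vxy]$ for all $x,y\in S\setminus v$. There are two kinds:
\begin{itemize}
\item \emph{outer}: $[vv'x]=+$ for all $x\in S\setminus v$;
\item \emph{inner} (for $|S|\geq 2$): $[vv'w]=-$, and $[vv'x]=+$ for all other $x$.
\end{itemize}
In any realization of $S$, one can take $v'$ very close to $v$, in a direction just outside, respectively just inside, the edge $vw$. Old points keep their status as hull vertices or floating points. The new point floats exactly when the doubling is inner and $|S|\geq3$.

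\begin{definition}\label{def: tame}
An order type is \emph{tame} if it is obtained by a sequence of doublings from an order type with at most one floating point.
\end{definition}

\begin{lemma}\label{lem: hereditary}
A nonempty subset of a tame order type is tame.
\end{lemma}
\begin{proof}
Use induction on the number of doublings. A subset $T$ of $S\cup v'$ that does not contain both $v$ and $v'$ embeds in $S$. If $T$ contains both, it is a doubling of $T\setminus v'$ at $v$. This doubling is inner exactly when the original one is inner and $w\in T$.
\end{proof}

\subsection{Secondary polytopes of tame configurations}
A \emph{subdivision} of $S$, for $|S|\geq3$, is a collection of subsets $S_i$ whose convex hulls are polygons tiling $\Conv(S)$ face to face. Points of $S$ may be left unused. The poset of subdivisions depends only on the order type. A subdivision is \emph{regular} if its polygons are the domains of linearity of a convex function. The regular subdivisions index the faces of the secondary polytope $\Sp(S)$ and the cones of its normal fan in $\RR^S$ \cite[Chapter 7]{GKZ}.

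\begin{proposition}\label{prop: geometry}
Let $S$ be tame.
\begin{enumerate}[(a)]
\item If $|S|\geq 2$, the space of realizations of $S$ is homotopy equivalent to any of its $SO(2)$-orbits.
\item If $|S|\geq 3$, every subdivision is regular in every realization.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The claim is clear for $|S|=2$. For a doubling, forgetting $v'$ is a projection from an open set with nonempty convex fibers, hence a homotopy equivalence. This covers convex $S$ and the inductive step.

Suppose $S$ has exactly one floating point $o$. The order type fixes the cyclic order of the directions from $o$ to the other points and of their opposites. Such systems of directions form a contractible space modulo rotation. Given the directions, convexity of the hull is a system of strict linear inequalities on the inverse distances from $o$. It holds when all distances are equal, so its solution set is nonempty and convex.

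(b) Fix a sequence of doublings producing $S$, starting from at least three points. Order the floating points by the time of their creation, with the initial one (if any) first. We claim:

$(*)$ \emph{If a floating point $p$ created by a doubling is a vertex of a subdivision, then it has two neighbors $x,y$, neither of them an earlier floating point, such that $p$ is inside the triangle $xyq$ for every earlier floating point $q$.}

Let $p=v'$ be created at the hull edge $vw$, and let $S_p$ be the configuration just after this step. Each point of $S$ has an ancestor in $S_p$. Floating points are never doubled, and triples with distinct ancestors have the same orientation as their ancestors. In $S_p$, the triangles containing $p$ are exactly the triangles $vwq$ with $q\neq v,w,p$.

Now $p$ lies inside a triangle formed by three of its neighbors. These have distinct ancestors. Indeed, if all three had the same ancestor, they would lie on one side of a line through $p$. If exactly two did, those two would lie on one side of the line through $p$ and the third. Hence two of the neighbors have ancestors $v$ and $w$, and they satisfy $(*)$.

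By Maxwell's correspondence it suffices to find positive weights $\omega_{pq}$ on the interior edges with $\sum_q\omega_{pq}(q-p)=0$ at every interior vertex $p$. Such weights prescribe consistent jumps of the gradient of a convex function. Treat the interior vertices in order of creation. If $p$ has no earlier floating neighbor, choose any positive solution at $p$. Otherwise, by $(*)$, the weights already chosen contribute a vector in the open cone spanned by $p-x$ and $p-y$. Give small weights to the remaining edges other than $px,py$, and solve for $\omega_{px},\omega_{py}>0$. Edges between hull vertices receive arbitrary positive weights.
\end{proof}

Thus the face poset of $\Sp(S)$ is the poset of all subdivisions, whatever the realization. There are no exceptional walls, and \emph{a tame order type is a single configuration chamber} in the sense of \cite[Section 6.1]{BLM}. The face of a subdivision $\{S_i\}$ has the face poset of $\prod_i\Sp(S_i)$.

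By a \emph{cell} of a subdivision we mean one of the sets $S_i$, the pair of ends of an edge, or a vertex.

\begin{lemma}\label{lem: convexity}
Let $S$ be tame with $|S|\geq 3$, and let $T\subset S$ be nonempty. The poset of subdivisions having $T$ as a cell is contractible.
\end{lemma}
\begin{proof}
The corresponding relatively open cones of the normal fan consist of the functions on $S$ that, after subtraction of an affine function, vanish on $T$ and are positive elsewhere. This set is nonempty and convex. A union of relatively open cones of a fan is homotopy equivalent to the poset of those cones.
\end{proof}

\section{The Pachner complex}
Let $\Sigma$ be a compact connected oriented surface, and let $W\subset\Sigma$ be a finite set meeting every boundary circle. A \emph{dissection} is a graph in $\Sigma$ containing $\dd\Sigma$, whose complementary components (\emph{faces}) are open disks. Its vertex set must contain $W$ and agree with $W$ on $\dd\Sigma$. Loops, multiple edges, monogons, bigons and self-glued faces are allowed. We write $|p|$ for the number of sides of a face $p$.

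Dissections form a category $\TT(\Sigma,W)$. A morphism $\tau\to\tau'$ is an orientation-preserving homeomorphism fixing $\dd\Sigma\cup W$ and carrying $\tau$ onto a subgraph of $\tau'$, up to isotopy through such maps. In particular, edges are never subdivided. There is a tautological functor to the mapping class group $\Mod(\Sigma,W)$, which fixes $\dd\Sigma\cup W$ pointwise. When $W$ consists of the given boundary vertices, we drop it from the notation.

\begin{definition}
A \emph{labelled dissection} $\alpha$ is a dissection whose faces have at least three sides, with a tame order type $S_p$ assigned to each face $p$. The hull vertices of $S_p$ are identified with the corners of $p$ in counterclockwise order.

A morphism $\alpha\to\alpha'$ is a choice of a subdivision of every $S_p$, together with an isomorphism of the resulting labelled dissection with $\alpha'$ that fixes $\dd\Sigma$. We denote this category by $\PP(\Sigma)$.
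\end{definition}

Suppose $\dd\Sigma\neq\varnothing$. Then labelled dissections have no nontrivial automorphisms, and $\alpha/\PP$ is equivalent to the face poset of $\prod_p\Sp(S_p)$. Hence the nerve of a skeleton of $\PP(\Sigma)$ is the barycentric subdivision of a CW complex $\Xi(\Sigma)$, the \emph{Pachner complex}. It has one cell
\[
e_\alpha\simeq\prod_p\Sp(S_p),\qquad \dim e_\alpha=\sum_p(|S_p|-3),
\]
for each isomorphism class of $\alpha$. Its vertices are all triangulations, singular ones included as in the flip complex of \cite{BLM}. An edge has one square, or one triangle with a floating point, so the edges are exactly the Pachner moves. Gluing surfaces along boundary circles gives cellular maps $\circ\colon\Xi(\Sigma'')\times\Xi(\Sigma')\to\Xi(\Sigma)$.

\begin{thm}\label{thm: main}
Let $\Sigma$ have genus $h\geq 0$ and $n\geq1$ boundary circles, divided into $k_1,\ldots,k_n\geq1$ intervals.
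\begin{enumerate}[(i)]
\item The functor $\PP(\Sigma)\to\Mod(\Sigma)$ is a homotopy equivalence. Hence $\Xi(\Sigma)\simeq\til{\mc M}_{h,n}$, and $\Xi(\Sigma)\simeq E_2^{\mr{fr}}(n-1)$ if $h=0$.
\item These equivalences commute, up to homotopy, with gluing of surfaces and with operadic composition.
\item For a cylinder with $k_1=k_2=k$, the cycle $\cc^k_\Delta$ generates $H_1(\Xi,\ZZ)\simeq\ZZ$.
\end{enumerate}
\end{thm}
The proof is completed in Section \ref{sec: surfaces}.

\begin{remark}
One floating point per polygon would not be enough. A square has four chambers with one floating point, giving four pentagons in $\Xi$. Their alternating sum is a cycle. Without a second floating point, these pentagons would not lie in the boundary of any $3$-cell.
\end{remark}

\section{Warm up: dissections without labels}
In this section $W\neq\varnothing$, and $|W|\geq3$ if $\Sigma$ is a sphere.

\begin{proposition}\label{prop: unlabelled}
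The functor $\TT(\Sigma,W)\to\Mod(\Sigma,W)$ is a homotopy equivalence. Equivalently, the subcategory of morphisms with trivial mapping class is contractible.
\end{proposition}

We use the following theorem of Harer and Hatcher \cite{Harer,Hatcher}. Let $\Pi$ be a finite set of interior punctures disjoint from $W$. Consider arcs with endpoints in $W$, up to isotopy relative to $W\cup\Pi$. Call an arc \emph{essential} if it is neither a trivial loop nor parallel to a boundary edge. \emph{The complex of systems of disjoint essential arcs is contractible, unless $\Sigma$ is a disk, $W\subset\dd\Sigma$ and $|\Pi|\leq1$. For $\Pi=\varnothing$, any two triangulations with vertex set $W$ are connected by flips.}

Call a dissection \emph{complete} if its vertex set is exactly $W$, it avoids $\Pi$, and each face contains at most one puncture. Let $\mc A(\Sigma,W,\Pi)$ be the category of complete dissections, with inclusions up to isotopy relative to $W\cup\Pi$.

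\begin{lemma}\label{lem: complete}
The category $\mc A(\Sigma,W,\Pi)$ is contractible.
\end{lemma}
\begin{proof}
First consider the poset of systems of essential arcs that form, with $\dd\Sigma$, a complete dissection. We show that it is contractible by induction on the maximal number of arcs. In the exceptional case the empty system is a least element. Otherwise, the complete systems containing a given nonempty system form a product of such posets for the pieces of the cut surface. By induction and (\ref{comma}), the poset is equivalent to the arc complex.

In the exceptional case $\mc A$ has an initial object. Otherwise, send a complete dissection to the system of its essential edges. The comma category under a complete system $\sigma$ retracts, by erasing all other interior edges, onto the dissections with a nonempty bunch of parallel copies of each arc of $\sigma$. These form a product of copies of $\Delta_{\mr{inj}}$.
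\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: unlabelled}]
Filter $\TT$ by the number $N$ of vertices outside $W$. Fix a set $P$ of $N$ interior points outside $W$. Let $\Gamma_N$ be the group of mapping classes that fix $\dd\Sigma\cup W$ and preserve $P$. The functor $\TT_{=N}\to\Gamma_N$ has homotopy fiber $\mc A(\Sigma,W\cup P,\varnothing)$, so it is an equivalence. The case $N=0$ reduces the proposition to showing that each inclusion $\TT_{<N}\to\TT_{\leq N}$ is an equivalence.

The space $\TT_{\leq N}$ is the double mapping cylinder of $\TT_{<N}\leftarrow\mc L\to\TT_{=N}$, where $\mc L$ is the category of arrows from $\TT_{<N}$ to $\TT_{=N}$. So it suffices to show that the homotopy fiber $\til{\mc L}$ of $\mc L\to\Gamma_N$ is contractible.

For $\Pi\subset P$, let $\mc B_\Pi$ consist of the dissections with vertices in $W\cup(P\setminus\Pi)$ that avoid the unused points of $P$. Its morphisms are inclusions up to isotopy relative to $W\cup P$. It contains $\mc A(\Sigma,W\cup(P\setminus\Pi),\Pi)$. The comma category of this inclusion under $\tau$ is a product of categories $\mc A$ for the faces of $\tau$, so $\mc B_\Pi$ is contractible.

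The subcomplexes $\mc B_{\{q\}}$, $q\in P$, have the $\mc B_\Pi$ as their intersections, so their union is contractible. Finally, $\til{\mc L}$ consists of pairs $\tau_0\subset\tau$, with $\tau_0$ in this union and $\tau\in\mc A(\Sigma,W\cup P,\varnothing)$. The projection to $\tau_0$ is a fibration whose fibers are again products of categories $\mc A$.
\end{proof}

\section{The category of tame configurations}
Let $\XX$ be the category of tame order types and embeddings. Let $\XX_0\subset\XX_1\subset\XX$ consist of those with no floating point and with at most one, respectively.

\begin{thm}\label{thm: acyclic}
The category $\XX$ has the homology of a point.
\end{thm}

\subsection{Two general lemmas}
Let $\mc J$ be a category of nonempty finite sets with extra structure, whose morphisms are injections. Assume that the subobjects of each object $S$ are exactly its nonempty subsets. Let $\mc J_0$ be a full subcategory closed under subobjects. Let $K(S)$ be the chain complex of the simplex on $S$, modulo the faces lying in $\mc J_0$.

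\begin{lemma}\label{lem: relative}
One has $H_*(\mc J,\mc J_0)=H_*(\mc J\setminus\mc J_0;K)$.
\end{lemma}
\begin{proof}
By (\ref{comma}), the pair is the homotopy colimit over $S\in\mc J$ of the pairs $(\mc J/S,\mc J_0/S)$, whose homology is computed by $K(S)$. The functor $K$ vanishes on $\mc J_0$, and no arrow goes from $\mc J\setminus\mc J_0$ to $\mc J_0$.
\end{proof}

The second lemma is a version of the standard contractibility of the space of finite subsets. Let $Y$ be a circle or a closed surface, with the trivial equivalence relation or, for the circle, the antipodal one. For a finite set $U$, let $C_U(Y)$ be the space of maps $U\to Y$ with pairwise inequivalent values.

\begin{lemma}\label{lem: ran}
Fix $u\geq1$. The homotopy colimit of the spaces $C_U(Y)$, over finite sets with $|U|\geq u$ and restrictions along injections, is weakly contractible.
\end{lemma}
\begin{proof}
Choose an infinite set of pairwise inequivalent points. Let $A$ range over the directed poset of its finite subsets of size at least $u$. Let $C_U^A\subset C_U$ be the open set of maps that avoid the equivalence classes of the points of $A$. For each $f\in C_U$, the sets $A$ with $f\in C_U^A$ form a nonempty directed poset. By the nerve theorem for open covers \cite[Theorem A.3.1]{Lurie}, the map $\hocolim_{U,A}C_U^A\to\hocolim_UC_U$ is therefore a weak equivalence. The zigzag $f\subset f\sqcup A\supset A$ shows that it factors, up to homotopy, through the contractible poset of the sets $A$.
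\end{proof}

\subsection{At most one floating point}
\begin{proposition}\label{prop: X1}
The category $\XX_1$ is acyclic.
\end{proposition}
\begin{proof}
Let $\mc Z$ consist of order types with at most one marked point $o$, in which all unmarked points are hull vertices. Embeddings must preserve both marked and unmarked points. Let $\mc Z_0$ consist of the convex objects. By Lemma \ref{lem: relative}, forgetting the mark gives $H_*(\mc Z,\mc Z_0)\simeq H_*(\XX_1,\XX_0)$.

Let $\mc V\subset\mc Z$ consist of the marked objects other than $\{o\}$, and let $\mc V_0=\mc V\cap\mc Z_0$. Deleting the marked point retracts $\mc Z\setminus\{o\}$ onto $\XX_0$. So $\mc Z$ is the mapping cone of $\mc V\to\XX_0$, and likewise $\mc Z_0$ is the mapping cone of $\mc V_0\to\XX_0$. Since $\mc V_0\simeq\Delta_{\mr{inj}}$, the forgetful functor $\mc Z_0\to\XX_0$ is an equivalence.

Put $o$ at the center of a circle and the other points on the circle. Then the structures of $\XX_0$, respectively $\mc V$, on a set $U$ of unmarked points are the components of $C_U(S^1)$ for the trivial, respectively antipodal, relation. Each component is contractible modulo the free action of $SO(2)$. Hence $\mc V\to\XX_0$ is obtained by taking homotopy $SO(2)$-quotients in a map between the two contractible spaces of Lemma \ref{lem: ran}. So it is an equivalence and $\mc Z$ is contractible. The five lemma finishes the proof.
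\end{proof}

\subsection{Clusters}
\begin{definition}
A \emph{cluster} in $S$ is a sequence of distinct points $x_1,\ldots,x_s$, with $s\geq2$, satisfying the following conditions. Here $r,r'$ range over the remaining points of $S$.
\begin{enumerate}[(C1)]
\item $[x_ix_jx_k]=+$ for $i<j<k$.
\item $[x_irr']$ does not depend on $i$.
\item $[x_ix_jr]$ does not depend on $i<j$, and it is negative for at most one $r$.
\item $x_1$ is a hull vertex.
\end{enumerate}
If a negative $r$ exists, the cluster is \emph{inner}, with \emph{target} $r$. Otherwise it is \emph{outer}.
\end{definition}

We record some direct consequences of the definition.
\begin{itemize}
\item A doubling produces a cluster $(v,v')$.
\item A subset of $S$ meets a cluster in a cluster of that subset, a point, or the empty set. Deleting any one point of a cluster gives the same order type.
\item The target of an inner cluster is the successor of $x_1$ on the hull. It lies in no cluster disjoint from the given one.
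\item Doubling $x_1$, in the inner or outer way according to the kind of the cluster, lengthens the cluster by one point. Clusters disjoint from it remain clusters.
\end{itemize}

\begin{lemma}\label{lem: clusters}
If $S\notin\XX_1$, then distinct maximal clusters of $S$ are disjoint.
\end{lemma}
\begin{proof}
We have $|S|\geq5$. Call $x,y$ \emph{twins} if $[xrr']=[yrr']$ for all other $r,r'$. If $y$ is a twin of both $x$ and $z$, then
\begin{equation}\label{twins}
[xyr]=[xzr]=[yzr]\qquad\text{for } r\neq x,y,z.
\end{equation}
Write $x\to y$ if $x,y$ are twins and $[xyr]=-$ for at most one $r$. Consecutive points of a cluster satisfy this relation.

Suppose $y\to x$ and $y\to z$ with $x\neq z$. By (\ref{twins}), exactly one of $[yxr],[yzr]$ is negative for each $r\neq x,y,z$. Exactly one of $[yxz],[yzx]$ is negative as well. This gives $|S|-2>2$ negative signs, which is impossible. The same count excludes two arrows into one point, and a pair $x\to y\to x$.

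So if two clusters intersect and neither contains the other, one of them starts inside the other, call it $X=(x_1,\ldots,x_s)$, and continues with a step $x_s\to z$. We show that $z$ can be appended to $X$.

If $z\in X$, then $z=x_1$ and $s\geq 3$. For $r\notin X$, (\ref{twins}) and (C3) give $[x_sx_1r]=[x_1x_2r]=[x_1x_sr]$, which is absurd. So $S=X$ is convex, contrary to our assumption. Thus $z\notin X$.

Next, $[x_{s-1}x_sz]=+$. If $x_{s-1}$ belongs to the second cluster, this is (C1). Otherwise $x_s$ is the first point of that cluster, hence a hull vertex. A negative sign would force $[x_{s-1}x_sr]=+$ for all other $r$. Then (\ref{twins}) would put $x_s$ inside the triangle $x_{s-1}zr$.

Now (C1)--(C4) for $(x_1,\ldots,x_s,z)$ follow from this sign, from the twin property of $x_s,z$ and from (\ref{twins}). Hence $X$ was not maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acyclic}]
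By Proposition \ref{prop: X1}, it suffices to show that $H_*(\XX,\XX_1)=0$. Partition $S\notin\XX_1$ into \emph{blocks}, namely its maximal clusters and the remaining single points. Let $q$ be the number of blocks and $m$ the number of maximal clusters. Since $S$ is a doubling, $m\geq1$.

Passing to a subset outside $\XX_1$ does not increase $(q,m)$ in the lexicographic order. It preserves $(q,m)$ only if it merely shortens clusters, to lengths at least $2$. Filter $\XX$ by $(q,m)$, starting from $\XX_1$. We show that every step of the filtration is acyclic.

\textbf{Reduction to a small complex.} Let $R$ be obtained from $S$ by shortening every maximal cluster to two points. By (C1)--(C3), $S$ is determined by $R$ with its blocks and by the lengths $\mathbf s=(s_1,\ldots,s_m)$. We write $S=R[\mathbf s]$. All the $R[\mathbf s]$ with $s_i\geq2$ are tame. Let
\[
I=\{\mathbf s : R[\mathbf s]\notin\XX_1\}.
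\]
This set is closed under increasing the lengths. The given blocks are the blocks of $R[\mathbf s]$ for every $\mathbf s\in I$. Indeed, a maximal cluster made of several given blocks would survive both shortening and lengthening of these blocks, and so would appear in $S$.

Hence a step of the filtration is a disjoint union of families $\{R[\mathbf s]\}_{\mathbf s\in I}$. Morphisms within a family are composed of symmetries of $R$, which form a finite group, and monotone injections of clusters. By Lemma \ref{lem: relative}, it suffices to prove that $K$ has no homology over the subcategory of monotone injections.

On this subcategory $K$ is a complex of sums of representable functors. Its homology is therefore computed by a complex with one generator for each $\mathbf s\in I$. In each variable the differential is the alternating sum of $s$ equal faces:
\[
\dd e_s=\pm e_{s-1}\quad (s\text{ odd}),\qquad \dd e_s=0\quad (s\text{ even}).
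\]
The complex spanned by the $e_s$ with $s\geq s_0$ is acyclic when $s_0$ is even. It remains to find such a tensor factor.

\textbf{The possible families.} If $R\notin\XX_1$, then $I$ consists of all $\mathbf s$ with $s_i\geq2$, and we are done. Suppose $R\in\XX_1$. Lengthening an outer cluster creates no floating points, so there is an inner cluster $x_1,\ldots,x_s$, with target $w$.

If $q=2$, the only other block is $w$, and the floating points are $x_2,\ldots,x_{s-1}$. Then $I=\{s\geq4\}$, and we are done.

If $q\geq3$, the points $x_2,\ldots,x_s$ all float. So $x_2$ is the only floating point of $R$, all other clusters are outer, and $I$ is defined by the single condition $s\geq3$. Any other cluster supplies an acyclic factor with $s_0=2$.

Finally, we show that another cluster must exist. If not, $R\setminus x_2$ is a convex $q$-gon. For $q\geq4$, the two hull vertices following $w$ form an outer cluster, a contradiction. For $q=3$, let $z$ be the third hull vertex. Then $(x_1,\ldots,x_s,z)$ is a cluster with target $w$, contradicting maximality.
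\end{proof}

\section{The Pachner complex of a disk}
Let $D_k$ be a disk with $k\geq1$ boundary edges, and write $M_k=\PP(D_k)$.

\begin{thm}\label{thm: disk}
Every $M_k$ is contractible.
\end{thm}

\subsection{Gluing a triangle to the boundary}
Gluing a triangle along one boundary edge gives a functor $M_k\to M_{k+1}$, which we call an \emph{ear}. Gluing it along two consecutive edges gives a \emph{cap} $M_{k+1}\to M_k$.

\begin{proposition}\label{prop: collar}
Ears and caps are homotopy equivalences. The spaces $M_k$ are connected and have abelian fundamental group.
\end{proposition}
\begin{proof}
Fix a boundary edge $e$, running counterclockwise from $v$ to $w$. Let $e^-$ be the boundary edge ending at $v$; for $k=1$ it is $e$ itself. For $\alpha\in M_k$, list the half-edges and corners at $v$ counterclockwise as $\theta_0,\ldots,\theta_{2r}$. Here $\theta_0$ is the start of $e$, and $\theta_{2r}$ is the end of $e^-$.

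Let $\Lambda$ be the category of pairs $(\alpha,\theta)$. A morphism to $(\alpha',\theta')$ is a morphism $\alpha\to\alpha'$ for which $\theta'$ lies in the closure of $\theta$. The projection $\Lambda\to M_k$ is a fibration whose fibers are zigzags, hence an equivalence. So its two sections $\theta_0$ and $\theta_{2r}$ are homotopic.

Define $\Phi\colon\Lambda\to M_k$ as follows.
\begin{itemize}
\item $\Phi(\alpha,\theta_0)=\alpha$.
\item $\Phi(\alpha,\theta_1)$ is $\alpha$ with an inner doubling of the label at the corner $\theta_1$.
\item For $i\geq2$, split $v$ into $v$ and $v'$, attaching the half-edges before $\theta_i$ to $v'$. If $\theta_i$ is a corner, apply an outer doubling to the label there. If $\theta_i$ is a half-edge, replace its edge by a triangle with third side $vv'$. Finally, glue a cap along the boundary edges $vv'$ and $v'w$.
\end{itemize}

To define $\Phi$ on morphisms, we need only consider the face containing the corner $\theta$; in the other faces, some corners are simply moved from $v$ to $v'$. Realize the doubled label with $v'$ very close to $v$. Given a subdivision of the original label and a position $\theta'$, replace $v$ by $v'$ in the polygons preceding $\theta'$. If $\theta'$ is a corner, put both $v$ and $v'$ in its polygon. If $\theta'$ is a half-edge $vx$, insert the triangle $vv'x$. For an inner doubling, add the triangle $vwv'$ as well, with two exceptions: for $\theta'=\theta'_1$ the point $v'$ floats in the first polygon, and for $\theta'=\theta'_0$ it is left unused.

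This is a subdivision of the doubled label, and it produces $\Phi(\alpha',\theta')$. Note that in the inner case a polygon at a later corner does not contain $w$, so its doubling is outer, as required. The recipe commutes with further subdivision, so $\Phi$ is a functor.

On the section $\theta_0$, the functor $\Phi$ is the identity. On $\theta_{2r}$, it is an ear on $e^-$ followed by a cap. Thus $\mr{cap}\circ\mr{ear}\simeq\mr{id}$. For $k\geq2$, this composite glues a triangulated square along $e^-$ and $e$. The other triangulation of the square gives the same cap followed by an ear. Both receive a natural transformation from the functor gluing the undivided square. By rotational symmetry, every cap thus has a left and a right homotopy inverse. It follows that ears are equivalences too.

The space $M_3$ is connected: stellar subdivisions equalize the numbers of vertices of two triangulations, and then flips connect them. Gluing two triangles gives a map $M_3\times M_3\to M_4$ whose restriction to each factor is an ear. So $\pi_1(M_4)$ is the image of each of two commuting subgroups, and is abelian.
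\end{proof}

\subsection{Placing one configuration in the disk}
From now on $D=D_3$. A \emph{placement} $x=(S,f)$ is a tame order type $S$ with a map $f\colon\Conv(S)\to D$ that is the characteristic map of a vertex, edge or oriented face of some dissection. A placement restricts to any nonempty subset of $S$.

Let $\YY$ be the category of placements. A morphism $(S,f)\to(S',f')$ consists of an embedding $S'\to S$ and an isotopy class of homeomorphisms of $D$. These homeomorphisms must fix $\dd D$ and carry the restricted placement to $f'$, matching corners.\footnote{The choice of realization does not matter. By Proposition \ref{prop: geometry}(a), two realizations are joined by a path that is unique up to homotopy and rotation. So the position of $\Conv(S')$ in $\Conv(S)$ is determined up to a canonical class of isotopies.} Let $\overline\YY$ be the category obtained by forgetting the homeomorphism.

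\begin{proposition}\label{prop: placements}
The category $\YY$ is acyclic.
\end{proposition}
\begin{proof}
The functor $\YY\to\overline\YY$ is an opfibration. Its fiber over $x$ is the mapping class group $A(x)$ of $D$ relative to $\dd D$ and the image of $f$. If $|S|\geq2$ and the image misses $\dd D$, then $A(x)=\ZZ$, generated by the twist along $\dd D$. Otherwise $A(x)=0$. The homology spectral sequence thus has two rows, $H_*(\overline\YY;\ZZ)$ and $H_*(\overline\YY;A)$.

The placements that are embeddings into the interior of $D$ form a subcategory equivalent to $\XX^{\mr{op}}$. On it, the two rows are $H_*(\XX)$ and $H_*(\XX,\mr{pt})$, where $\mr{pt}$ is the one-point order type. By Theorem \ref{thm: acyclic} they give the homology of a point. It remains to show that the other placements contribute nothing.

Call a side of $\Conv(S)$ \emph{glued} if it is mapped into $\dd D$ or identified with another side. (For $|S|=2$, the segment itself counts as a side.) Call a point of $S$ \emph{bad} if it is mapped to $\dd D$, has the same image as another point of $S$, or is an end of a glued side. The \emph{core} of $x$ is its restriction to the set $B$ of bad points. Under restriction $B$ can only shrink, and the core is unchanged if all of $B$ is kept. Filter $\overline\YY$ by $|B|$.

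Each step with $B\neq\varnothing$ splits according to the core $y$, and $A$ is constant on each part. So we may use integer coefficients and apply Lemma \ref{lem: relative}, with arrows reversed. The complex $K(x)$ is acyclic unless $x=y$. Let $\mc U$ be the category of placements with core identified with $y$, and embeddings fixing $B$. It has the initial object $y$. The part under consideration is, up to a shift and a sign twist, the equivariant homology of the pair $(\mc U,\mc U\setminus y)$ for the symmetry group of $y$. It therefore suffices to contract $\mc U\setminus y$.

We construct a functor $x\mapsto x^+$ on $\mc U$ that adds one point, with natural embeddings $x\subset x^+\supset y^+$.

\emph{Suppose $y$ has a glued side $vw$}, oriented with the polygon on its left, or with the disk on its left if $y$ is a boundary edge. Then $w$ is the successor of $v$ in every $x\in\mc U$. Let $x^+$ be the inner doubling at $v$. If $|S|\geq3$, the polygon and the map $f$ are unchanged. If $x$ is a boundary edge, $x^+$ is a thin triangle on that edge.

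\emph{Suppose $y$ has no glued side.} Then no $x\in\mc U$ has one. Fix $v\in B$, and let $x^+$ be the outer doubling at $v$. Extend $f$ by a thin triangle along the outside of the side starting at $v$; there is room because this side is not glued. If $x$ is a boundary vertex, extend $f$ by a short edge into the interior instead.

In both cases the new point is not bad and the core is unchanged. Restricting $x^+$ to $S$ gives back $x$. For $B\subset S'\subset S$, restricting $x^+$ to $S'\cup v'$ gives $(x|_{S'})^+$, up to a homeomorphism of $D$. So the required natural embeddings exist, and they contract $\mc U\setminus y$ to $y^+$.
\end{proof}

\subsection{The winding argument}
\begin{proof}[Proof of Theorem \ref{thm: disk}]
By Proposition \ref{prop: collar}, it suffices to show that $M=M_3$ is acyclic. Suppose not. Let $j\geq1$ be minimal with $\pi:=\til H_j(M)\neq0$. Then all the $M_k$, and all their products, have no reduced homology below degree $j$.

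\textbf{Step 1: marking a cell.} Let $E$ be the category of pairs $(\alpha,c)$, where $\alpha\in M$ and $c$ is a vertex, edge or face of $\alpha$. Let $S_c$ be the label of $c$; for a vertex or an edge it has one or two points. A morphism $(\alpha,c)\to(\alpha',c')$ is a morphism $\alpha\to\alpha'$ together with a cell of the induced subdivision of $\Conv(S_c)$ that maps onto $c'$.

The projection $E\to M$ is a fibration. Its fiber over $\alpha$ is the category of cells of $\alpha$, whose nerve is a subdivision of $D$. Hence $E\simeq M$.

Remembering only the placement of $c$ gives a functor $G\colon E\to\YY$. We write $(\YY,E)$ for the mapping cylinder pair. By Proposition \ref{prop: placements},
\begin{equation}\label{boundary iso}
\dd\colon H_{j+2}(\YY,E)\xrightarrow{\ \sim\ }H_{j+1}(E)\simeq H_{j+1}(M).
\end{equation}

\textbf{Step 2: the comma categories of $G$.} For a placement $x$, let $F(x)\subset G/x$ consist of the objects whose map to $x$ is an isomorphism. An object of $G/x$ specifies a subset $T\subset S_c$. The category of its morphisms to objects of $F(x)$ is the product of the face posets of $\Sp(S_p)$, for $p\neq c$, with the poset of subdivisions of $S_c$ having $T$ as a cell. (The last factor is a point if $c$ is not a face.) By Lemma \ref{lem: convexity}, $F(x)\simeq G/x$.

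Let $\TT(x)$ be the category of dissections having $x$ as a cell, with morphisms of trivial mapping class relative to $x$. It is contractible, by Proposition \ref{prop: unlabelled} applied to the pieces of $D$ cut along $x$. If $x$ is an interior vertex, we add it to $W$ instead of cutting. By (\ref{comma}),
\[
F(x)\simeq\hocolim_{\tau\in\TT(x)^{\mr{op}}}\ \prod_{p\neq x}M_{|p|},
\]
where $p$ ranges over the faces of $\tau$. So in the spectral sequence
\begin{equation}\label{ss}
H_s\big(\YY;\til H_t(G/x)\big)\Longrightarrow H_{s+t+1}(\YY,E),
\end{equation}
only the rows $t\geq j$ can be nonzero.

\textbf{Step 3: only vertices, edges and empty triangles matter.} Let $\YY_3\subset\YY$ and $E_3\subset E$ be defined by $|S|\leq3$ and $|S_c|\leq3$. Step 2 applies to $E_3\to\YY_3$ and gives the same categories $F(x)$.

The comma category $x/\YY_3$ is the $2$-skeleton of the simplex on $S$, which is simply connected. Hence, for any coefficient functor, $H_s(\YY_3)\to H_s(\YY)$ is bijective for $s\leq1$ and surjective for $s=2$. Comparing the spectral sequences (\ref{ss}) gives
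\[
H_{j+2}(\YY_3,E_3)\simeq H_{j+2}(\YY,E).
\]

Let $\EE$ be the category of pairs $(\tau,c)$, where $\tau$ is a dissection of $D$ and $c$ is a vertex, edge or triangular face. A morphism replaces $c$ by a cell $c'$ of its characteristic simplex, and replaces $\tau$ by a subdissection having $c'$ as a cell. The comma categories of $\EE\to\YY_3$ retract onto $\TT(x)^{\mr{op}}$, so $\EE\simeq\YY_3$.

Consider the functor on $\EE$ given by
\[
N(\tau,c)=\prod_{p\neq c}M_{|p|}.
\]
Morphisms act by gluing; if $c$ is a triangle and $c'\neq c$, that triangle is filled with the three-point label. The Grothendieck construction $E'$ of $N$ consists of triples $(\alpha,c,\tau)$, where $(\alpha,c)\in E_3$ and $\tau$ is a subdissection of $\alpha$ having $c$ as a cell. The projection $E'\to E_3$ is an opfibration whose fibers have the initial object $\tau=\alpha$. Therefore
\[
H_{j+2}(\EE,E')\simeq H_{j+2}(\YY,E).
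\]
The spectral sequence of $E'\to\EE$ now gives an exact sequence
\begin{equation}\label{exact}
H_0\big(\EE;H_{j+1}(N)\big)\longrightarrow H_{j+2}(\YY,E)\longrightarrow H_1\big(\EE;H_j(N)\big)\longrightarrow0.
\end{equation}

Take for $\tau$ the trivial dissection and for $c$ a boundary vertex. Then $N(\tau,c)=M$, and the composite $M\to E\to M$ is the identity. By (\ref{boundary iso}), the first map in (\ref{exact}) is surjective. We conclude that
\begin{equation}\label{vanishing}
H_1\big(\EE;H_j(N)\big)=0.
\end{equation}

\textbf{Step 4: the winding number.} By the K\"unneth formula, $H_j(N)=\bigoplus_{p\neq c}H_j(M_{|p|})$. So the group (\ref{vanishing}) equals $H_1(\EE^\bullet;H_j(M_{|p|}))$. Here $\EE^\bullet$ consists of triples $(\tau,c,p)$ with a face $p\neq c$, and a morphism sends $p$ to the face containing it.

Filling all other faces gives maps $H_j(M_{|p|})\to H_j(M)=\pi$. They do not depend on the fillings, since the $M_k$ are connected. Hence they are natural on $\EE^\bullet$.

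Let $a$ range over the closed characteristic simplex of $c$, and let $b$ range over the open face $p$. The pairs $(a,b)$ form a contractible space, and $a\neq b$ as points of $D\subset\RR^2$. The continuous branches of $\arg(b-a)$ form a $\ZZ$-torsor. These torsors are functorial on $\EE^\bullet$, because the group of homeomorphisms of $D$ fixing $\dd D$ is contractible. They define a class in $H^1(\EE^\bullet;\ZZ)$, and thus a homomorphism
\begin{equation}\label{winding}
H_1\big(\EE^\bullet;H_j(M_{|p|})\big)\longrightarrow H_1(\EE^\bullet;\pi)\longrightarrow\pi.
\end{equation}

Let $\tau$ be the stellar subdivision of the triangle $D$, with central vertex $c$ and faces $p_1,p_2,p_3$. Erasing one spoke at a time gives a loop in $\EE^\bullet$ of winding number $\pm1$:
\[
p_1\to p_1\cup p_2\leftarrow p_2\to p_2\cup p_3\leftarrow p_3\to p_3\cup p_1\leftarrow p_1 .
\]
For these six faces, the map $M_{|p|}\to M$ is a cap, or an ear followed by a cap. By Proposition \ref{prop: collar}, the coefficient system along the loop is thereby identified with the constant system $\pi$. So (\ref{winding}) is surjective. Together with (\ref{vanishing}), this gives $\pi=0$, a contradiction.
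\end{proof}

\section{Arbitrary surfaces and Model 3}\label{sec: surfaces}
\subsection{The homotopy type}
\begin{proof}[Proof of Theorem \ref{thm: main}]
(i) The comma category of the forgetful functor $\PP(\Sigma)\to\TT(\Sigma)$ under $\tau$ is $\prod_pM_{|p|}$. It is contractible by Theorem \ref{thm: disk}. Now apply Proposition \ref{prop: unlabelled}. It is classical that $\til{\mc M}_{h,n}$, and in genus zero $E_2^{\mr{fr}}(n-1)$, are classifying spaces of $\Mod(\Sigma)$.

(ii) The functors $\PP\to\Mod$ commute with gluing by construction. Operadic composition in $E_2^{\mr{fr}}$ induces the same gluing homomorphisms on fundamental groups. All the spaces are aspherical, so the corresponding diagrams commute up to homotopy.

(iii) Lift the cylinder to a strip, with the bottom and top vertices numbered by $\ZZ$. Let $L_i$ be the triangulation that joins each bottom vertex $a$ to the top vertices $a+i-1$ and $a+i$. One passes from $L_i$ to $L_{i+1}$ by $k$ flips, which replace the edges $(a+1,a+i)$ by $(a,a+i+1)$ one after another. The cycle $\cc^k_\Delta$ is the sum of $k$ consecutive paths of this kind. It therefore lifts to a path from $L_0$ to $L_{\pm k}$, the sign depending on the labelling convention. Since $L_k$ is the image of $L_0$ under a Dehn twist, the loop generates $\pi_1(\Xi)=\Mod(\Sigma)=\ZZ$.
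\end{proof}

On a closed surface, labelled dissections can have finite automorphism groups. So $\Xi(\Sigma)$ is an orbi-cell complex, whose homotopy type is that of the category $\PP(\Sigma)$.

\begin{thm}\label{thm: closed}
For a closed surface $\Sigma$ of any genus $h$, one has $\PP(\Sigma)\simeq B\Homeo^+(\Sigma)$. This is the homotopy type of the moduli stack of genus $h$ curves.
\end{thm}
\begin{proof}
Put $u=3$ for the sphere and $u=1$ otherwise. By Euler's formula, a labelled dissection has at least $u$ vertices. As above, $\PP(\Sigma)$ is equivalent to the category $\TT'$ of dissections with at least $u$ vertices.

Consider pairs $(\tau,U)$, where $U$ is a set of at least $u$ vertices of $\tau$. Morphisms refine $\tau$ and shrink $U$. The projection to $\TT'$ is an opfibration whose fibers have initial objects. Projecting to $U$ instead gives $\TT'\simeq\hocolim_U\TT(\Sigma,U)$.

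For $|U|\geq u$, the identity component of the group of homeomorphisms fixing $U$ is contractible. So the homotopy quotient $C_U(\Sigma)\hq\Homeo^+(\Sigma)$ is aspherical, with fundamental group $\Mod(\Sigma,U)$. By Proposition \ref{prop: unlabelled}, the tautological functor from $\TT(\Sigma,U)$ to its fundamental groupoid is an equivalence, naturally in $U$. Lemma \ref{lem: ran} now gives
\[
\TT'\simeq\Big(\hocolim_UC_U(\Sigma)\Big)\hq\Homeo^+(\Sigma)\simeq B\Homeo^+(\Sigma).\qedhere
\]
\end{proof}

\subsection{HTQFT on the Pachner complex}
An $\Ahat$ algebra \cite[Section 6.2]{BLM} is a cochain complex $(V,Q)$ with a nondegenerate pairing $g$ and a multilinear form $c_{[S]}$ for each configuration chamber. These satisfy $Qc_{[S]}=-c_{[\dd\,\Sp(S)]}$, where a face of $\Sp(S)$ is evaluated by contracting the forms of its polygons using $g^{-1}$. For a cobordism $\Sigma$, set
\[
Z(e_\alpha)=\Big\langle\bigotimes_pc_{[S_p]},\ \bigotimes_{\text{edges not in the in-boundary}}g^{-1}\Big\rangle .
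\]

\begin{corollary}\label{cor: model 3}
For every $\Ahat$ algebra, $Z$ is functorial under gluing and satisfies $(\delta+Q)Z=0$ on $\Xi(\Sigma)\simeq\til{\mc M}_{h,n}$. In genus zero it makes $H_Q(V^{\otimes k})$, restricted to the image of the projector given by a triangulated cylinder, into a BV algebra.
\end{corollary}
\begin{proof}
This is the deduction made in \cite[Section 6.5]{BLM}, whose hypothesis is now Theorem \ref{thm: main}. Functoriality holds because the formula is local. Closedness follows from the relations of the algebra and the Leibniz rule for the boundary of $\prod_p\Sp(S_p)$. By Theorem \ref{thm: main}(ii), evaluating $Z$ on cycles gives an action of the BV operad $H_*(E_2^{\mr{fr}})$, whose unit acts as the projector.
\end{proof}
Only the operations of tame chambers enter this construction.

\begin{corollary}\label{cor: BV}
Let $\Sigma$ be a cylinder with $k\geq 1$ edges on each boundary circle.
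\begin{enumerate}[(a)]
\item There are chains $B_s\in C_{2s-1}(\Xi,\ZZ)$, with $B_1=\cc^k_\Delta$, such that $\mc C=\sum_{s\geq1}u^sB_s$ satisfies the Maurer--Cartan equation $\dd\mc C+\mc C\circ\mc C=0$. Here $u$ is a formal variable of degree $2$. In particular, $\cc^k_\Delta\circ\cc^k_\Delta$ is a boundary over $\ZZ$.
\item The cycle $\cc^k_\Delta$ is nonzero in the homology of the flip complex, over any field.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Suppose $B_1,\ldots,B_{s-1}$ have been found, with $s\geq2$. By associativity of gluing and the earlier equations, $\sum_{a+b=s}B_a\circ B_b$ is a cycle of degree $2s-2$. Since $\Xi\simeq S^1$, it is a boundary, and this defines $B_s$.

(b) The flip complex without bulk vertices is a subcomplex of $\Xi$, and $\cc^k_\Delta$ generates $H_1(\Xi,\ZZ)=\ZZ$.
\end{proof}

\subsection{Questions}\label{ss: questions}
\begin{enumerate}[(i)]
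\item Does the complex built from \emph{all} configuration chambers have the same homotopy type? Our proof uses tameness both to control secondary polytopes and realization spaces (Proposition \ref{prop: geometry}) and to prove acyclicity (Theorem \ref{thm: acyclic}). A first test is whether the category of all chambers is acyclic.
\item For closed surfaces, is the underlying space of $\Xi(\Sigma)$ homotopy equivalent to the coarse moduli space? Theorem \ref{thm: closed} concerns the orbifold homotopy type only.
\end{enumerate}

\end{document}
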